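\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\DD}{\,\mathrm{d}}

\begin{document}

\begin{flushleft}
{\Large\bf A short proof of the formula for the imaginary part of a Weyl coefficient}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
\textbf{Abstract.}
A theorem of J.~Reiffenstein expresses the imaginary part of the Weyl coefficient of a canonical system $y'=zJHy$ on the imaginary axis, up to universal factors, through the primitive of $H$. We prove this theorem by differentiating one explicit function along the Weyl solution and completing a square. Nothing beyond the definition of the Weyl coefficient is assumed. The estimates of Langer, Pruckner, and Woracek on the imaginary axis, which were the input of the original proof, come out as a corollary. In a supplement we determine the optimal constants.
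\\[3mm]
\textbf{AMS MSC 2020:} 34B20, 34L40, 30E99
\\
\textbf{Keywords:} Canonical system, Weyl coefficient, Weyl solution, optimal constants
}

\section{Introduction}

Consider a two-dimensional \emph{canonical system}
\begin{equation}\label{system}
y'(t)=zJH(t)y(t),\qquad t\in[a,b)\text{ a.e.},\qquad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with $-\infty<a<b\le\infty$ and $z\in\mathbb C$. By a \emph{Hamiltonian} we mean a function $H\in L^1_{\rm loc}([a,b),\mathbb R^{2\times2})$ such that
\begin{itemize}
\item[$\rhd$] $H(t)$ is positive semi-definite and nonzero for almost every $t$;
\item[$\rhd$] no constant vector $v\neq0$ satisfies $Hv=0$ a.e.\ (definiteness);
\item[$\rhd$] $\int_a^b\tr H(t)\DD t=\infty$ (limit point case).
\end{itemize}
The spectral measure of the system is encoded in the imaginary part of its Weyl coefficient $q_H$, whose definition is recalled at the end of this section. The theorem below reads off the size of $\IM q_H(ir)$ from the matrix
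\[
\Omega(t)=\begin{pmatrix}\omega_1(t)&\omega_3(t)\\ \omega_3(t)&\omega_2(t)\end{pmatrix}
:=\int_a^tH(s)\DD s.
\]
As usual, $f\asymp g$ says that $f/g$ stays between two positive constants, and $f\sim g$ says that $f/g\to1$.

\begin{theorem}[{\cite[Theorem 1.1]{Rei23}}]\label{main}
Let $H$ be a Hamiltonian on $[a,b)$, let $0<c_-\le c_+$, and suppose that $\hat t:(0,\infty)\to(a,b)$ satisfies
\[
\frac{c_-}{r^2}\le\det\Omega(\hat t(r))\le\frac{c_+}{r^2},\qquad r>0.
\]
Then, for $r\in(0,\infty)$ and with constants that depend only on $c_-$ and $c_+$,
\begin{align}
\IM q_H(ir)&\asymp\bigg|q_H(ir)-\frac{\omega_3(\hat t(r))}{\omega_2(\hat t(r))}\bigg|
\asymp\frac1{r\,\omega_2(\hat t(r))},\label{first}\\[1ex]
\frac{\IM q_H(ir)}{|q_H(ir)|^2}&\asymp\frac1{r\,\omega_1(\hat t(r))}.\label{second}
\end{align}
Whenever $\IM q_H(ir)={\rm o}(|q_H(ir)|)$ as $r\to\infty$, or as $r\to0$, we have in the same limit
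\begin{equation}\label{third}
q_H(ir)\sim\frac{\omega_3(\hat t(r))}{\omega_2(\hat t(r))}.
\end{equation}
\end{theorem}

\noindent
This result is an essential ingredient in the description of eigenvalue densities given in \cite{LRW24}. Our purpose is to prove it directly. We write down a real function of the position variable whose derivative is visibly nonpositive. Comparing its values at $a$ and at $\hat t(r)$ gives one quadratic inequality for $q_H(ir)$, and this inequality contains all the upper and lower bounds of the theorem.

\subsection*{Historical remarks}

Jitomirskaya and Last \cite{JL99} determined the modulus of the Weyl function of a discrete Schr\"odinger operator up to universal factors, and Hassi, Remling, and de Snoo \cite{HRS00} did the same for canonical systems. Langer, Pruckner, and Woracek \cite{LPW24} obtained a lower bound for the imaginary part. They expand the fundamental solution in powers of $z$, estimate the coefficients, and use this to locate the Weyl disks. Reiffenstein \cite{Rei23} derived Theorem~\ref{main} by applying their result to a shear of $H$ that depends on $r$. A rescaling argument then removes a smallness condition inherited from the power series.

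Closest to our approach is the work of Killip, Kiselev, and Last \cite[Section~2]{KKL03} on Jacobi matrices; see also \cite[Lemma~4.2]{AJ11}. They fix the length scale by a Gram determinant and, in the proof of their Theorem~2.3, arrive at a quadratic inequality of the same kind as \eqref{key} below. The idea of extracting bounds from such an inequality thus comes from \cite{JL99,KKL03}. To obtain it, they write the Weyl solution as the solution of a Volterra equation, compute the Hilbert--Schmidt norm of the Volterra operator, and combine the resulting norm estimate with Green's identity. Their argument can be carried over to canonical systems, where it gives the factor $(1+r\sqrt{\det\Omega})^2$ on the right of \eqref{key}, and it is the shortest route to Theorem~\ref{main} by earlier methods that we know of.

Of these ingredients we keep only Green's identity. The integral operator, its norm, and the estimates in $L^2$ are replaced by one application of the product rule. To our knowledge, the monotone function \eqref{F} that makes this possible is new.

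\subsection*{Structure of the paper}

The entire proof of Theorem~\ref{main} is in Section~\ref{S2}, where we also recover the estimates of \cite{LPW24} on the imaginary axis. Section~\ref{S3} is a supplement and is not needed for that proof. It gives bounds in the whole upper half-plane $\mathbb C_+$ that are optimal for $z=ir$.

\subsection*{Notation associated to the Weyl coefficient}

Let $W(t,z)=(w_{jk}(t,z))_{j,k=1}^2$ be the matrix function with $W(a,z)=I$ whose transpose solves \eqref{system}. For $z\in\mathbb C_+$, the \emph{Weyl coefficient} $q_H(z)$ is the unique point that, for every $t\in[a,b)$, can be written as
\begin{equation}\label{weyl}
q_H(z)=\frac{w_{11}(t,z)\tau+w_{12}(t,z)}{w_{21}(t,z)\tau+w_{22}(t,z)}
\quad\text{with some }\tau\in\mathbb C_+\cup\mathbb R\cup\{\infty\}.
\end{equation}
It is finite since $H$ is definite. This is the usual definition by nested disks; see, e.g., \cite{LPW24}. The \emph{Weyl solution} is
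\[
y(s)=\binom{y_1(s)}{y_2(s)}:=W(s,z)^{\top}\binom{1}{-q_H(z)}.
\]
All functions that we differentiate are locally absolutely continuous, and identities for their derivatives hold almost everywhere.

\section{A monotone function along the Weyl solution}\label{S2}

\begin{proposition}\label{prop}
Let $H$ be a Hamiltonian on $[a,b)$, let $r>0$, and put $q:=q_H(ir)$. Then, for every $t\in(a,b)$,
\begin{equation}\label{key}
r\big(\omega_1(t)-2\omega_3(t)\RE q+\omega_2(t)|q|^2\big)\le\big(1+2r^2\det\Omega(t)\big)\IM q.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We recall the standard properties of
\[
g:=\frac1{2i}\,y^*Jy=\IM(y_1\overline{y_2}),
\]
where $y$ is the Weyl solution at a point $z\in\mathbb C_+$:
\begin{equation}\label{green}
g(a)=\IM q_H(z),\qquad g'=-(\IM z)\,y^*Hy,\qquad g(t)\ge0.
\end{equation}
The first is clear. The second is Green's identity, which follows from $y'=zJHy$ and $(y^*)'=-\overline z\,y^*HJ$. For the third, note that \eqref{weyl} means $y_2(t)=-\tau y_1(t)$, or $y_1(t)=0$ if $\tau=\infty$. Hence $g(t)$ equals $|y_1(t)|^2\IM\tau$ or $0$.

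\medskip\noindent
\textbf{Step 2.} For $s\in[a,t]$ set
\[
M(s):=\int_s^tH(u)\DD u,\qquad d(s):=\det M(s)\ge0.
\]
Like every symmetric $2\times2$ matrix, $M$ satisfies $MJM=dJ$. Since $M'=-H$, differentiation gives
\begin{equation}\label{det}
HJM+MJH=-d'J.
\end{equation}
For $z=ir$ we have $y'=irJHy$ and $(y^*)'=ir\,y^*HJ$, and so
\[
(y^*My)'=-y^*Hy+ir\,y^*(HJM+MJH)y=\frac{g'}r+2r\,d'g.
\]
Therefore the function
\begin{equation}\label{F}
F:=(1+2r^2d)\,g-r\,y^*My
\end{equation}
has derivative $F'=2r^2d\,g'\le0$. Thus $F(a)\ge F(t)=g(t)\ge0$. As $M(a)=\Omega(t)$ and $y(a)=(1,-q)^\top$, this is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $r>0$ and abbreviate $q:=q_H(ir)$, $\omega_j:=\omega_j(\hat t(r))$, and $C:=1+2c_+$. Both $\omega_1$ and $\omega_2$ are positive because $\det\Omega(\hat t(r))>0$. Completing the square in \eqref{key} with $t=\hat t(r)$, we obtain
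\begin{equation}\label{square}
r\omega_2\Big|q-\frac{\omega_3}{\omega_2}\Big|^2+\frac{r^2\det\Omega(\hat t(r))}{r\omega_2}\le C\IM q.
\end{equation}
Each of the two summands is therefore at most $C\IM q$. Together with the trivial inequality $\IM q\le|q-\omega_3/\omega_2|$, this yields
\[
\frac{c_-}{C}\cdot\frac1{r\omega_2}\le\IM q\le\Big|q-\frac{\omega_3}{\omega_2}\Big|\le\frac{C}{r\omega_2},
\]
which is \eqref{first}. In particular $q\ne0$.

Division by $|q|^2$ turns \eqref{key} into the same inequality for $1/\overline q$, with $\omega_1$ and $\omega_2$ interchanged. Since $\IM(1/\overline q)=\IM q/|q|^2$, the argument just given also proves \eqref{second}. Finally, \eqref{first} shows that $|1-\omega_3/(\omega_2q)|\asymp\IM q/|q|$, and this implies \eqref{third}.
\end{proof}

\subsection*{An immediate consequence of Proposition~\ref{prop}}

Since $t$ is arbitrary in \eqref{key}, we may also work at the scale used in \cite[Theorem~1.1]{LPW24}. This gives the estimates on which the original proof of Theorem~\ref{main} was built.

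\begin{corollary}
Let $\gamma,r>0$, and let $t$ satisfy $\omega_1(t)\omega_2(t)=\gamma^2/r^2$. Put
\[
A:=\sqrt{\frac{\omega_1(t)}{\omega_2(t)}},\qquad L:=\frac{\det\Omega(t)}{\omega_1(t)\omega_2(t)}\,A.
\]
Then $|q_H(ir)|\asymp A$, with constants that depend only on $\gamma$, and
\[
\IM q_H(ir)\ge\frac{\gamma}{1+2\gamma^2}\,L.
\]
\end{corollary}

\begin{proof}
We have $r\omega_1=\gamma A$, $r\omega_2=\gamma/A$, $r|\omega_3|\le\gamma$, and $r^2\det\Omega\le\gamma^2$. Hence \eqref{key} implies
\[
\gamma\Big(A+\frac{|q|^2}A\Big)\le(1+2\gamma+2\gamma^2)|q|,
\]
which bounds both $A/|q|$ and $|q|/A$. Completing the square shows that the left side of \eqref{key} is at least $r\det\Omega/\omega_2=\gamma L$, and the second claim follows.
\end{proof}

\section{Optimal constants}\label{S3}

A slightly longer calculation with the identity \eqref{det} gives the best constants, and it applies to every $z\in\mathbb C_+$. We use the familiar device of pairing the Weyl solution with a test function.

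\begin{theorem}\label{sharp}
Let $H$ be a Hamiltonian on $[a,b)$, let $z\in\mathbb C_+$, and let $t\in(a,b)$ be such that $D:=\det\Omega(t)>0$. With $K:=1+2|\RE z|\sqrt D+|z|^2D$ we have
\begin{align}
\frac{D\IM z}{K\,\omega_2(t)}&\le\IM q_H(z)\le\bigg|q_H(z)-\frac{\omega_3(t)}{\omega_2(t)}\bigg|\le\frac K{\omega_2(t)\IM z},\label{sharp1}\\[1ex]
\frac{D\IM z}{K\,\omega_1(t)}&\le\frac{\IM q_H(z)}{|q_H(z)|^2}\le\frac K{\omega_1(t)\IM z}.\label{sharp2}
\end{align}
\end{theorem}

\begin{proof}
Write $q:=q_H(z)$, $\Omega:=\Omega(t)$, $\omega_j:=\omega_j(t)$, and $\|u\|^2:=\int_a^tu^*Hu$. Let $y,M,d$ be as in the proof of Proposition~\ref{prop}. By \eqref{green}, $\|y\|^2\le\IM q/\IM z$.

Fix $c\in\mathbb R^2$ and set $f:=JMc$. Multiplying \eqref{det} from the right by $JM$ gives $MJHJM=d'M+dH$. Hence
\[
f^\top Hf=-c^\top(d'M+dH)c=-(d\,c^\top Mc)'-2d\,c^\top Hc\le-(d\,c^\top Mc)'.
\]
Upon integration we get $\|f\|^2\le D\,c^\top\Omega c=D\|c\|^2$. Since $c$ and $f$ are real, it follows that
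\[
\|c+zf\|^2\le\|c\|^2+2|\RE z|\,\|c\|\,\|f\|+|z|^2\|f\|^2\le K\,c^\top\Omega c.
\]
Now integrate $(c^\top My)'=-(c+zf)^\top Hy$ over $[a,t]$ and apply the Cauchy--Schwarz inequality:
\[
\bigg|c^\top\Omega\binom1{-q}\bigg|^2\le\|c+zf\|^2\|y\|^2\le\frac{K\IM q}{\IM z}\,c^\top\Omega c.
\]
The choices $c=(0,1)^\top$ and $c=(\omega_2,-\omega_3)^\top$ show that both
\[
\omega_2\Big|q-\frac{\omega_3}{\omega_2}\Big|^2\qquad\text{and}\qquad\frac D{\omega_2}
\]
are at most $K\IM q/\IM z$. This gives \eqref{sharp1}, just as \eqref{square} gave \eqref{first}. The choices $c=(1,0)^\top$ and $c=(-\omega_3,\omega_1)^\top$ lead, after division by $|q|^2$, to the same two bounds for $1/\overline q$ with $\omega_1$ in place of $\omega_2$. This gives \eqref{sharp2}.
\end{proof}

\noindent
In particular, if $\det\Omega(\hat t(r))=1/r^2$, then
\[
\frac1{2r\,\omega_2(\hat t(r))}\le\IM q_H(ir)\le\frac2{r\,\omega_2(\hat t(r))}.
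\]
The two constants differ by the factor $4$, compared with about $676$ in \cite[Section~2]{Rei23}. For diagonal $H$ and $z=ir$, the bounds \eqref{sharp1} are of the form classically known for Krein strings, cf.\ \cite{KK74}.

The following example shows that, for $z=ir$, none of the bounds in Theorem~\ref{sharp} can be improved, whatever the value of $r^2D$.

\begin{example}
Let $H=\diag(1,0)$ on $[0,1)\cup[2,\infty)$ and $H=\diag(0,1)$ on $[1,2)$. The first component of the Weyl solution has the constant value $1-z(z-q_H(z))$ on $[2,\infty)$, and this value must vanish by \eqref{green}. Thus $q_H(z)=z-1/z$.

Take $t=2$ and $z=ir$. Then $\Omega(t)=I$, $K=1+r^2$, and $q_H(ir)=iK/r$. So the upper bound in \eqref{sharp1} and the lower bound in \eqref{sharp2} are attained. Interchanging the diagonal entries of $H$ replaces $q_H$ by $-1/q_H$, and then the other two bounds are attained.
\end{example}

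\begin{thebibliography}{LRW24}

\bibitem[AJ11]{AJ11}
A.~Avila and S.~Jitomirskaya.
H\"older continuity of absolutely continuous spectral measures for one-frequency Schr\"odinger operators.
\emph{Comm. Math. Phys.} 301 (2011), 563--581.

\bibitem[HRS00]{HRS00}
S.~Hassi, C.~Remling, and H.~de Snoo.
Subordinate solutions and spectral measures of canonical systems.
\emph{Integral Equations Operator Theory} 37 (2000), 48--63.

\bibitem[JL99]{JL99}
S.~Jitomirskaya and Y.~Last.
Power-law subordinacy and singular spectra. I. Half-line operators.
\emph{Acta Math.} 183 (1999), 171--189.

\bibitem[KK74]{KK74}
I.~S.~Kac and M.~G.~Krein.
On the spectral functions of the string.
\emph{Amer. Math. Soc. Transl. (2)} 103 (1974), 19--102.

\bibitem[KKL03]{KKL03}
R.~Killip, A.~Kiselev, and Y.~Last.
Dynamical upper bounds on wavepacket spreading.
\emph{Amer. J. Math.} 125 (2003), 1165--1198. arXiv:math/0112078.

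\bibitem[LPW24]{LPW24}
M.~Langer, R.~Pruckner, and H.~Woracek.
Estimates for the Weyl coefficient of a two-dimensional canonical system.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 25 (2024), 2259--2330.

\bibitem[LRW24]{LRW24}
M.~Langer, J.~Reiffenstein, and H.~Woracek.
Eigenvalue distribution of canonical systems: trace class and sparse spectrum.
arXiv:2412.20124 (2024).

\bibitem[Rei23]{Rei23}
J.~Reiffenstein.
A quantitative formula for the imaginary part of a Weyl coefficient.
\emph{J. Spectr. Theory} 13 (2023), 555--591.

\end{thebibliography}

\end{document}
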